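# Deterministic fault-tolerant connectivity in less space and polynomial time

Claude

*Autonomous unpublished manuscript*

## 1. Previous work and results

An *$f$-failure connectivity oracle* encodes a simple graph $G$ on $V=[n]$. Given $F\subseteq E(G)$ with $|F|\le f$, it reports the connected components of $G-F$. The best known deterministic bounds, and ours, are as follows.

| Source | Space (bits) | Decoding time |
|---|---|---|
| Khanna, Konrad, Putterman [KKP]; faster queries in [PT] | $\tilde O(n\sqrt f)$ | polynomial |
| Parter, Tzalik [PT, Theorem 1.1] | $\tilde O(n\min\{f^{2/5},n^{3/4}\})$ | $2^{\min\{f,n\}}\mathrm{poly}(n)$ |
| **This paper** | $\tilde O(n\min\{f^{2/5},(nf)^{1/4}\})$ | polynomial |

Parter and Tzalik also prove a lower bound of $\tilde\Omega(nf^{1/4})$ bits. They ask whether their space bounds can be achieved with polynomial decoding time. For unrestricted failures, no deterministic oracle with subquadratic space and polynomial decoding time was known.

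**Theorem 1.** For $1\le f\le\binom n2$ there is a deterministic $f$-failure connectivity oracle with
$$\tilde O\big(n\cdot\min\{f^{2/5},(nf)^{1/4}\}\big)$$
bits whose decoder runs in deterministic time $\mathrm{poly}(n)$. The encoder runs in deterministic polynomial time given a lossless expander that depends only on $n$ and $f$. As in [PT], constructing the expander explicitly costs a factor $n^{o(1)}$ in space.

This improves their main theorem in two ways.

- **Time.** Decoding is polynomial for every $f$, which answers their question. In particular, $\tilde O(n^{7/4})$ bits support arbitrary failures in polynomial time.
- **Space.** The bound is polynomially smaller for $f=n^a$ with $5/3<a<2$. At $f=n^{15/8}$ it is $\tilde O(n^{55/32})$ instead of $\tilde O(n^{7/4})$. For $m$-edge graphs, $\tilde O(n^{5/4}m^{1/4})$ bits support arbitrary failures.

The space exponent is unchanged for $f\le n^{5/3}$ and for $f=\Theta(n^2)$, and the gap to the lower bound remains open. Our decoder uses polynomial working memory, whereas theirs uses $\tilde O(n)$ bits.

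They also ask whether subquadratic space can give polylogarithmic distance approximation under arbitrary failures. It cannot, even with randomization.

**Theorem 2.** Let $\kappa\ge1$ and $1\le f\le\binom n2$. Suppose a randomized oracle, for every fixed $G,u,z$ and $F\subseteq E(G)$ with $|F|\le f$, returns with probability at least $2/3$ a value between $d_{G-F}(u,z)$ and $\kappa\, d_{G-F}(u,z)$. Then it uses $\Omega(n\sqrt f/\kappa^4)$ bits.

Thus the $\tilde O(n\sqrt f)$-bit distance oracle of [KKP], which has polylogarithmic stretch, is optimal up to polylogarithmic factors.

By inserting $G$ and then deleting $F$, Theorem 2 also shows that computing a $\kappa$-spanner in one pass over a dynamic stream needs $\Omega(n^2/\kappa^4)$ bits. The known upper bound is $\tilde O(n^2/\kappa^{3/2})$ for $\kappa\le n^{2/3}$ [FKN]. To my knowledge, nearly quadratic lower bounds at polylogarithmic stretch were previously known only for a restricted family of sketches [AKY].

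**Approach.** The expander sketch and the idea of repeatedly halving $G$ by unions of matchings come from [PT], whose decoder tests exponentially many cuts. We instead compute an explicit graph whose cuts approximate those of $G-F$. We use it to find a vertex set that has a small boundary and cannot be split by the components of $G-F$, and we decode that boundary from the sketch. The space saving comes from a halving step with cut error $\tilde O(\sqrt{nf})$ instead of $\tilde O(n^{3/2})$.

## 2. Cited tools

Write $L_G$ for the Laplacian of $G$. For a weighted graph $W$, let $W(S)$ be the weight of the cut $(S,V\setminus S)$. Fix $\eta=1/100$.

**(T1) Expanders and sparse recovery** [BGIKS]. For every even $t\ge2$ there are sets $\Gamma(v)\subseteq[r]$, $v\in V$, of a common size $\ell\ge1$, with $r=O(t\log n)$, such that
$$|\Gamma(X)|\ge(1-\eta)\ell|X|\qquad\text{whenever }|X|\le t.$$
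Here $\Gamma(X)=\bigcup_{v\in X}\Gamma(v)$. Such sets with $r=tn^{o(1)}$ can be built in deterministic polynomial time. (For $t\ge n/2$, take $\Gamma(v)=\{v\}$.)

Let $B$ be the $r\times n$ incidence matrix. Every real vector $z$ with at most $t/2$ nonzero entries is the unique vector of minimum $\ell_1$-norm with image $Bz$. So it can be *recovered* from $Bz$ by linear programming. In particular, any $t/2$ or fewer columns of $B$ are linearly independent.

**(T2) Spectral sparsifiers** [BSS]. In deterministic polynomial time one can find a reweighted subgraph $H$ of $G$ with $O(n/\varepsilon^2)$ edges and $(1-\varepsilon)L_G\preceq L_H\preceq(1+\varepsilon)L_G$. For unweighted $G$, it can be stored in $O(n\varepsilon^{-2}\log(n/\varepsilon))$ bits: use accuracy $\varepsilon/2$ and round each weight to within $\varepsilon/2$.

**(T3) Räcke's trees** [R; WS, §§15.2–15.3]. Let $W$ be a connected graph on at most $n$ vertices whose positive weights have polynomially bounded ratio. In deterministic polynomial time one can find weighted trees $\mathcal T_i$ on the same vertices such that, for all $S$,
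$$W(S)\le\min_i\mathcal T_i(S)\le\alpha W(S),\qquad \alpha=O(\log n).$$

**(T4)** [T, Corollary 3.3 and Lemma 4.3]. For symmetric matrices $H,N$ and a uniform sign $\sigma$,
$$\mathbb E\operatorname{tr}e^{H+\sigma N}\le\operatorname{tr}e^{H+N^2/2}.$$

## 3. What the sketch reveals about a cut

Let $R$ be an unknown simple graph on $V$ with adjacency matrix $A$. Let $\delta(S)$ be its set of edges leaving $S$. Fix an integer $q\ge1$ and set
$$h=9q,\qquad t=12h=108q.$$
Take $B$ from (T1). We are given $B$ and the *sketch* $AB^{\mathsf T}$. All procedures below run in deterministic polynomial time.

For $S\subseteq V$ define
$$Y_S(u,v)=A(u,v)\big(\mathbf 1_S(u)-\mathbf 1_S(v)\big),\qquad \Phi(S)=BY_SB^{\mathsf T}.$$
We can compute $\Phi(S)$, since it equals $E-E^{\mathsf T}$ for $E=B\operatorname{diag}(\mathbf 1_S)AB^{\mathsf T}$.

Let $T_j=\{v:j\in\Gamma(v)\}$. Column $j$ of $\Phi(S)$ is $By_j$, where $y_j=Y_S\mathbf 1_{T_j}$. The nonzero entries in a row of $Y_S$ all have the same sign, so
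$$|y_j(u)|=\#\{v\in T_j: uv\in\delta(S)\}.\tag{1}$$

Say that $X$ *covers* $\delta(S)$ if every edge of $\delta(S)$ has an endpoint in $X$. Call $X$ *closed* if $|\Gamma(v)\cap\Gamma(X)|\le2\eta\ell$ for all $v\notin X$.

**Lemma 3.** Given $X_0$ with $|X_0|\le t/2$, we can find a closed $X\supseteq X_0$ with $|X|\le2|X_0|$.

*Proof.* The empty set is closed, so assume $X_0\ne\emptyset$. Add violating vertices one at a time. Each enlarges $\Gamma(X)$ by less than $(1-2\eta)\ell$. After $|X_0|$ additions we would have $|X|\le t$ and $|\Gamma(X)|<(1-\eta)\ell|X|$, contradicting expansion. ∎

**Lemma 4.** Suppose we are given a closed set $X$ that covers $\delta(S)$, with $|X|\le t/2$. For $u\in X$, let $d(u)$ count the edges of $\delta(S)$ from $u$ to $V\setminus X$. We can compute $\tau(u)$ with $(1-2\eta)d(u)\le\tau(u)\le d(u)$.

*Proof.* If $j\notin\Gamma(X)$, then $T_j$ is disjoint from $X$. Hence $y_j$ is supported on $X$ and can be recovered. By (1),
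$$\tau(u):=\frac1\ell\sum_{j\notin\Gamma(X)}|y_j(u)|=\sum_{v:\,uv\in\delta(S)}\frac{|\Gamma(v)\setminus\Gamma(X)|}{\ell}.$$
A summand is $0$ if $v\in X$ and lies in $[1-2\eta,1]$ otherwise. ∎

Say that an ordered pair $(u,v)$ *hits* the $\ell^2$ cells of $\Gamma(u)\times\Gamma(v)$. The next lemma is an expansion property of this tensor product. Related properties were studied in [DSBN].

**Lemma 5.** Let $Z\subseteq V\times V$ have at most $t^2$ pairs, with at most $t$ in each row and each column. Then at least $(1-6\eta)\ell^2|Z|$ cells are hit by exactly one pair of $Z$.

*Proof.* Let $a_j$ count the pairs $(u,v)\in Z$ with $j\in\Gamma(v)$, and let $U_j$ be the set of their first coordinates. Then $\sum_ja_j=\ell|Z|$ and $|U_j|\le a_j$. Expansion of each row gives $\sum_j|U_j|\ge(1-\eta)\ell|Z|$.

Sort $Z$ by second coordinate and deal it cyclically into $t$ classes. Each class has at most $t$ pairs, with distinct second coordinates. Apply expansion to the second coordinates of each class. An index $j$ is counted for at most $\min(a_j,t)$ classes, so $\sum_j\min(a_j,t)\ge(1-\eta)\ell|Z|$. Equivalently, $\sum_j(a_j-t)_+\le\eta\ell|Z|$. Therefore
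$$\sum_j\min(|U_j|,t)\ge(1-2\eta)\ell|Z|.$$
The number of cells hit is
$$\sum_j|\Gamma(U_j)|\ge(1-\eta)\ell\sum_j\min(|U_j|,t)\ge(1-3\eta)\ell^2|Z|.$$
There are $\ell^2|Z|$ hits in total, so at least $(1-6\eta)\ell^2|Z|$ cells are hit exactly once. ∎

**Lemma 6.** Given $S$ with $|\delta(S)|\le q^2$, we can find a closed set $X$ with $|X|\le8q$ and list exactly the edges of $\delta(S)$ that have no endpoint in $X$.

*Proof.* **Finding the high-degree vertices.** For each $j$, run $\ell_1$-minimization on $By_j$. Let $I_j$ be the support of the output if it has size at most $t/2$, and let $I_j=\emptyset$ otherwise. Put $s_j=|\operatorname{supp}y_j|$.

If $s_j\le t/2$, then $I_j=\operatorname{supp}y_j$. Hence $|I_j|\le s_j$ for every $j$. By (1), $\sum_js_j\le2\ell q^2$, so at most $4\ell q^2/t=\ell q/27$ indices have $s_j>t/2$.

By (1) and expansion, a vertex incident to more than $q$ cut edges lies in $\operatorname{supp}y_j$ for at least $(1-\eta)\ell q$ indices $j$. It therefore belongs to
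$$X_0=\{u: u\in I_j\text{ for at least }\ell q/2\text{ indices }j\}.$$
Counting gives $|X_0|\le4q$. Let $X$ be the closed superset from Lemma 3.

**Finding the remaining edges.** We use bit flipping, as for expander codes [SS]. Let $K$ be the set of ordered pairs $(u,v)\in(V\setminus X)^2$ with $uv\in\delta(S)$. It has at most $2q^2$ pairs, with at most $q$ in each row and column.

Call a cell $(i,j)$ *live* if $i,j\notin\Gamma(X)$. At a live cell, the parity of $\Phi(S)_{ij}$ is the parity of the number of pairs of $K$ that hit it.

Call $K'\subseteq(V\setminus X)^2$ *admissible* if it has at most $t^2/2$ pairs, with at most $t/2$ in each row and column. Its *defect* is the number of live cells hit an odd number of times by $Z=K\triangle K'$. The defect is computable from $\Phi(S)$.

Start with $K'=\emptyset$. While adding or removing one pair lowers the defect and preserves admissibility, do so. This takes at most $r^2$ steps. We show that a step exists whenever $Z\ne\emptyset$, so the process ends with $K'=K$.

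Lemma 5 applies to $Z$. Since $X$ is closed, each pair of $Z$ hits at most $4\eta\ell^2$ cells that are not live. So on average a pair of $Z$ hits at most $10\eta\ell^2=\ell^2/10$ cells that are either not live or shared with another pair of $Z$. By Markov's inequality, at least $4/5$ of the pairs have fewer than $\ell^2/2$ such cells. Toggling any one of these pairs lowers the defect.

A toggle of a pair in $Z$ violates admissibility only if it adds a pair of $K$ to a full row, to a full column, or to a set $K'$ of full size. A full row contains at least $t/2-q=53q$ pairs of $Z$ and at most $q$ pairs of $K$. So full rows block at most $|Z|/53$ pairs, and the same holds for full columns. If $K'$ has full size, then $|K|\le 2q^2\le|Z|/53$. Since $3/53<4/5$, a permitted improving toggle exists. ∎

## 4. The decoder

**Proposition 7.** Let $k\ge1$ and $q=\big\lceil\sqrt{(2\alpha+1)k\log_2n}\,\big\rceil$. Suppose we are given $B$, the sketch of $R$, a partition $\mathcal C_0$ refining the components of $R$, and a weighted graph $W$ as in (T3) such that
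$$|\delta(S)|\le2W(S)+k,\qquad W(S)\le2|\delta(S)|+k\tag{2}$$
for every union $S$ of parts of $\mathcal C_0$. Then we can compute the components of $R$ in deterministic polynomial time.

*Proof.* We maintain a partition of $V$ into *groups* and a set $\Pi$ of *ports*, with two invariants:

- Each group lies in one component of $R$.
- Both endpoints of every edge between different groups are ports.

Initially the groups are the parts of $\mathcal C_0$ and $\Pi=V$. When $\Pi=\emptyset$, the groups are the components. While $\Pi\neq\emptyset$, we run the following round. Each round merges groups or deletes a port, so there are at most $2n$ rounds.

**Step 1: remove a port of low degree.** Consider each group $C$ with at most $h$ ports. Lemma 3 gives a closed $X\supseteq\Pi\cap C$ of size at most $2h$, and $X$ covers $\delta(C)$. Apply Lemma 4 with $S=C$.

Suppose a port $u\in C$ has $\tau(u)<2h$. Then $d(u)\le3h$, so $u$ has at most $5h$ neighbors outside $C$. By linear independence of columns, we can find $p$ such that $B^{\mathsf T}p$ is $1$ at $u$ and $0$ at the other ports of $C$. The vector $z=Y_CB^{\mathsf T}p$ satisfies
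$$z(v)=-A(u,v)\quad(v\notin C),\qquad z(v)=0\quad(v\in C\setminus\Pi).$$
It has at most $6h=t/2$ nonzero entries, so we recover it from $Bz=\Phi(C)p$. This lists all neighbors of $u$ outside $C$. Merge their groups with $C$, delete $u$ from $\Pi$, and end the round.

If no group has such a port, then:

> (∗) Every port lies in a group with more than $h$ ports, or has at least $2h$ neighbors outside its group.

Those neighbors are ports, so $|\Pi|\ge h$.

**Step 2: find a set that components cannot split.** We find a union of groups $P$ such that

- (a) $|\Pi\cap P|\ge h$ and $|\delta(P)|\le q^2$;
- (b) at most one component of $R$ contains $h$ or more ports of $P$.

Contract the groups in $W$ and compute the trees of (T3). Start with $P=V$. For each tree, find a union of groups $S$ that minimizes the tree cut subject to
$$h\le|\Pi\cap P\cap S|\le|\Pi\cap P|/2,\tag{3}$$
if one exists. This is a dynamic program on the tree, whose state is the side of a subtree's root and the number of ports of $P$ selected in that subtree. If one of the sets found has $W(S)\le\alpha k$, replace $P$ by $P\cap S$ and repeat. Otherwise stop.

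There are at most $\log_2n$ replacements. By (2), each increases $|\delta(P)|$ by at most $(2\alpha+1)k$. Together with (3), this proves (a).

If (b) failed, some component or its complement would satisfy (3). This set is a union of groups, and by (2) its cut in $W$ has weight at most $k$. By (T3), some tree would then yield a set with $W(S)\le\alpha k$, and we would not have stopped.

**Step 3: decode the boundary of $P$.** Apply Lemma 6 to $P$. If it lists an edge, merge the groups of its endpoints and end the round.

Otherwise we have a closed set $X$ that covers $\delta(P)$, with $|X|\le8q<h$. By (a), $P\setminus X$ contains a port.

Let $u$ be any port in $P\setminus X$. We claim that its component contains at least $h$ ports of $P$. This is clear if its group has more than $h$ ports. Otherwise, by (∗), $u$ is adjacent to at least $2h$ ports. Those outside $P$ lie in $X$, because $X$ covers $\delta(P)$ and $u\notin X$. So at least $h$ of them lie in $P$.

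By (b), all ports of $P\setminus X$ therefore lie in one component. Merge their groups into a single group $C\subseteq P$.

**Step 4: delete these ports.** The set $X$ covers $\delta(C)$. Indeed, an edge leaving $C$ either leaves $P$ or ends at a port of $P\setminus C$, and all such ports lie in $X$.

Apply Lemma 4 with $S=C$. The vertices $v\in X\setminus C$ with $\tau(v)>0$ are exactly the neighbors of $C\setminus X$ outside $C$. Merge their groups with the group $C$. No vertex of the original set $C\setminus X$ now has an edge leaving its group, so we delete these vertices from $\Pi$. At least one port is deleted, and the round ends. ∎

The matrix $B$ and the sketch used in Proposition 7 occupy $O(nr\log n)=\tilde O(n\sqrt k)$ bits.

## 5. Proof of Theorem 1

We first show how to obtain the graph $W$.

**Lemma 8.** Let $R=G-F$, where $F\subseteq E(G)$ and $|F|\le f$. Let $0<\varepsilon\le1/3$ and $\lambda\ge0$. Suppose we are given $F$, a partition $\mathcal C_0$, and a rational symmetric matrix $Q$ such that
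$$|x^{\mathsf T}(L_G-Q)x|\le\varepsilon\, x^{\mathsf T}L_Gx+\lambda\|x\|^2\tag{4}$$
for all $x$ that are constant on each part. Then in deterministic polynomial time we can find a graph $W$ as in (T3) that satisfies (2) with $k=3(\varepsilon f+\lambda n+1)$.

*Proof.* For edge weights $w\in[0,1]^{\binom V2}$, let
$$\varphi(w)=\max_x\Big(|x^{\mathsf T}(L_w+L_F-Q)x|-\varepsilon\, x^{\mathsf T}(L_w+L_F)x\Big),$$
where $x$ ranges over unit vectors that are constant on each part. This function is convex, has a polynomial Lipschitz constant, and is evaluated by two eigenvalue computations. By (4), it is at most $\lambda$ at the indicator vector of $R$. The ellipsoid method [GLS] therefore finds $w$ in the cube with $\varphi(w)\le\lambda+1/n$.

Let $S$ be a union of parts, let $b=|\delta(S)|$, and let $b'$ be the weight of this cut under $w$. Apply (4) and the bound on $\varphi(w)$ to $\mathbf 1_S$. The triangle inequality gives
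$$|b-b'|\le\varepsilon(b+b'+2f)+2\lambda n+1.$$
Since $\varepsilon\le1/3$, each of $b,b'$ is at most twice the other plus $k-3/2$. Obtain $W$ by rounding every weight up to a positive multiple of $n^{-2}$. This increases each cut by at most $1/4$. ∎

**The bound $\tilde O(nf^{2/5})$.** Store a sparsifier $H$ from (T2) with $\varepsilon=1/\lceil3f^{1/5}\rceil$. Then (4) holds with $Q=L_H$, $\lambda=0$ and the partition into singletons. So $k=O(f^{4/5})$.

Also store $B$ and $A_GB^{\mathsf T}$, where $A_G$ is the adjacency matrix of $G$. The decoder subtracts $A_FB^{\mathsf T}$ to obtain the sketch of $G-F$, and then applies Lemma 8 and Proposition 7. The space is $\tilde O(n\varepsilon^{-2}+n\sqrt k)=\tilde O(nf^{2/5})$.

For the second bound we sharpen the halving step of [PT] by balancing Laplacians relative to $L_G+\mu\,\mathrm{Id}$. Sparsification with additive spectral error was studied in [BST].

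**Lemma 9.** Let $1\le\mu\le n$ and $\varepsilon\ge3\sqrt{\ln(2n)/\mu}$. In deterministic polynomial time we can find $J\subseteq\mathbb Z_n$ such that $G'=\{uv\in E(G):u+v\bmod n\in J\}$ has at most half the edges of $G$ and, for all $x$,
$$|x^{\mathsf T}(L_G-2L_{G'})x|\le\varepsilon\big(x^{\mathsf T}L_Gx+\mu\|x\|^2\big).$$

*Proof.* For $1\le i\le n$, the edges with $u+v\equiv i \pmod n$ form a matching. Its Laplacian $L_i$ satisfies $0\preceq L_i\preceq2\,\mathrm{Id}$. Put $\Lambda=L_G+\mu\,\mathrm{Id}$ and $N_i=\Lambda^{-1/2}L_i\Lambda^{-1/2}$. Then $0\preceq N_i\preceq(2/\mu)\mathrm{Id}$ and $\sum_iN_i\preceq\mathrm{Id}$. Hence $\sum_iN_i^2\preceq(2/\mu)\mathrm{Id}$.

Let $\theta=\sqrt{\mu\ln(2n)}$. Choose signs $\sigma_1,\dots,\sigma_n$ in order, using the potential
$$\Psi_j=\sum_{\pm}\operatorname{tr}\exp\Big(\pm\theta\sum_{i\le j}\sigma_iN_i+\frac{\theta^2}2\sum_{i>j}N_i^2\Big).$$
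Initially $\Psi_0\le2n\,e^{\theta^2/\mu}=(2n)^2$. By (T4), some choice of $\sigma_j$ gives $\Psi_j\le\Psi_{j-1}$.

Evaluate both choices to additive error $1/n$, which takes polynomial time, and take the smaller value. This gives $\Psi_n\le(2n)^2+2\le(2n)^3$. Therefore
$$\Big\|\sum_i\sigma_iN_i\Big\|\le\frac{3\ln(2n)}\theta\le\varepsilon.$$
Let $J=\{i:\sigma_i=-1\}$, negating all signs if necessary so that at most half the edges are kept. The claim follows from $L_G-2L_{G'}=\sum_i\sigma_iL_i$. ∎

**The bound $\tilde O(n(nf)^{1/4})$.** This bound is needed only for $f\ge n^{5/3}$. Set $\mu=f/n$, and let $\varepsilon$ be $3\sqrt{\ln(2n)/\mu}$ rounded up to a power of two. Then $\varepsilon\le1/3$ unless $n$ is bounded by a constant, in which case we store $G$.

Iterate Lemma 9 to obtain $G=G_0\supseteq G_1\supseteq\dots\supseteq G_d=\emptyset$ with $d=O(\log n)$. Set
$$\lambda=\varepsilon\mu,\qquad k=3(\varepsilon f+\lambda n+1)=6\varepsilon f+3=O(\sqrt{nf\log n}).$$
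Store $B$, each $n$-bit set $J$, and the sketch of each $G_i$. This takes $\tilde O(n\sqrt k)=\tilde O(n(nf)^{1/4})$ bits.

Since $F\subseteq E(G)$, the decoder can compute each $F_i=F\cap E(G_i)$ from the sets $J$. It finds the components of $G_i-F_i$ for $i=d,d-1,\dots,0$. At level $d$ they are singletons.

At level $i<d$, let $\mathcal C_0$ be the component partition of $G_{i+1}-F_{i+1}$. It refines the component partition of $G_i-F_i$. If $x$ is constant on each part of $\mathcal C_0$, then
$$x^{\mathsf T}L_{G_{i+1}}x=x^{\mathsf T}L_{F_{i+1}}x.$$
So Lemma 9 gives (4) for $G_i$, with the known matrix $Q=2L_{F_{i+1}}$. Lemma 8 and Proposition 7 now give the components of $G_i-F_i$.

In both constructions, encoding takes polynomial time given $B$. The explicit version of (T1) multiplies the space by $n^{o(1)}$. This proves Theorem 1. ∎

## 6. Proof of Theorem 2

Let $G$ be a uniformly random graph on $m\ge3pN+2$ vertices. Let $M$ be any random variable with $I(G;M)\le s$, where information is measured in bits.

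Independently of $(G,M)$, choose a uniformly random *layout*. It consists of two vertices $u,z$ and ordered $N$-sets $C_i,D_i,A_i$ for $1\le i\le p$, all disjoint. The layout is public. Below, every mutual information and total variation distance is conditioned on the layout and averaged over it.

For a set $T$ of vertex pairs, let $G_T$ be their edge indicators. Let $[T]$ denote $M$ together with the indicators of all pairs **outside** $T$. Write $A+u$ for $A\cup\{u\}$. Let $H_i$ consist of all pairs that join consecutive sets in the sequence
$$\{u\},\ C_1\cup D_1,\ A_1,\ \dots,\ C_i\cup D_i,\ A_i.$$
Define
$$e=G_{uz},\qquad \mathrm{View}_i=[H_i\cup(A_i\times z)\cup\{uz\}].$$

Let $\operatorname{adv}(X)$ be the best probability of guessing $e$ from $X$, minus $1/2$. It equals the total variation distance between $(e,X)$ and $(\xi,X)$, where $\xi$ is an independent fair bit. By Pinsker's and Jensen's inequalities, $\operatorname{adv}(X)\le\sqrt{I(e;X)/2}$.

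**Lemma 10.** With $\gamma=s/(N+1)^2$, we have $\operatorname{adv}(\mathrm{View}_i)\le3i\sqrt\gamma$ for $1\le i\le p$.

*Proof.* We use the fact that $\sum_jI(X_j;X)\le I(X_1,X_2,\dots;X)$ when the $X_j$ are independent.

Let $A$ be one of the sets $A_j$, and let $C$ be one of the sets $C_{j'}$ or $C_{j'}+z$. The $N+1$ rows $G_{a\times C}$, $a\in A+u$, are independent of one another and of the rest of $G$. Together they have mutual information at most $s$ with $[(A+u)\times C]$. Since $u$ is a uniformly random element of $A+u$,
$$I\big(G_{u\times C};[(A+u)\times C]\big)\le\frac s{N+1}.\tag{5}$$
When $C=C_{j'}+z$, averaging in the same way over the position of $z$ gives
$$I\big(e;[(A+u)\times C]\big)\le\gamma.\tag{6}$$
Since $\mathrm{View}_1$ is a function of $[(A_1+u)\times(C_1+z)]$, this proves the case $i=1$.

For the step from $i$ to $i+1$, write
$$A=A_i,\quad A'=A_{i+1},\quad C=C_{i+1},\quad C^+=C+z,\quad y=G_{u\times C},\quad \beta=G_{A\times z}.$$

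**Making $y$ and $\beta$ nearly independent.** Let $D'$ consist of the vertices in $j$ fixed positions of $D_{i+1}+z$, and put
$$g(j)=I\big(y;[H_i\cup((A+u)\times C)\cup(A\times D')]\big).$$
By symmetry of the layout, this depends only on $j\in\{0,\dots,N+1\}$. It is nonnegative and nonincreasing, and $g(0)\le s/(N+1)$ by (5). So $g(j)-g(j+1)\le\gamma$ for some $j\le N$. Take $D'$ to be the first $j$ vertices of $D_{i+1}$, and set
$$X=[H_i\cup((A+u)\times C^+)\cup(A\times D')].$$
Then
$$I(y;\beta\mid e,X)\le\gamma,\qquad \operatorname{adv}(X)\le\sqrt\gamma,\qquad \operatorname{adv}(y,X)\le\operatorname{adv}(\mathrm{View}_i).\tag{7}$$
The first quantity equals $g(j)-g(j+1)$. The second bound follows from (6). The third holds because $(y,X)$ is a function of $\mathrm{View}_i$.

**Replacing $y$ by a copy.** Sample $(y^*,e^*)$ from the law of $(y,e)$ given $X$, conditionally independently of $(G,M)$. This is the copy construction of Zhang and Yeung [ZY]. We claim that
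$$d_{\rm TV}\big((y,e,\beta,X),(y^*,e,\beta,X)\big)\le\operatorname{adv}(\mathrm{View}_i)+2\sqrt\gamma.\tag{8}$$

By the first bound in (7) and Pinsker's inequality, resampling $y$ given only $(e,X)$ changes the first tuple by at most $\sqrt\gamma$ in total variation. After this change, $\beta$ is drawn from the same law given $(e,X)$ in both tuples. So it remains to compare $(y,e,X)$ with $(y^*,e,X)$.

The tuple $(y,e,X)$ is within $\operatorname{adv}(\mathrm{View}_i)$ of $(y,\xi,X)$. The latter has the same law as $(y^*,\xi,X)$, which is within $\operatorname{adv}(X)\le\sqrt\gamma$ of $(y^*,e,X)$. This proves (8).

**The copy reveals little about $e$.** Let $X'=[(A'+u)\times C^+]$. By conditional independence and (5),
$$I(y^*,e^*;G,M)=I(y,e;X)\le\frac s{N+1}.$$
The chain rule and another use of (5) give
$$I(y,e;X',y^*,e^*)\le I(y,e;X')+I(y^*,e^*;G,M)\le\frac{2s}{N+1}.$$
Regard the copy as a vector indexed by the vertices of $C^+$. Its definition, and the definitions of $X$ and $X'$, depend on $C^+$ only as a set. Averaging over the position of $z$ in $C^+$ therefore gives $I(e;X',y^*,e^*)\le2\gamma$. Hence
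$$\operatorname{adv}(y^*,X')\le\sqrt\gamma.\tag{9}$$

**Completing the step.** We have $\mathrm{View}_{i+1}=(y,Z)$, where
$$Z=[H_{i+1}\cup(A'\times z)\cup(u\times C^+)].$$
The variable $Z$ is a function of $X'$, so $\operatorname{adv}(y^*,Z)\le\sqrt\gamma$ by (9). It is also a function of $(\beta,X)$. So (8) bounds the change in the success probability of any guessing rule when $y$ is replaced by $y^*$. Therefore
$$\operatorname{adv}(\mathrm{View}_{i+1})\le\operatorname{adv}(\mathrm{View}_i)+3\sqrt\gamma.\qquad∎$$

*Proof of Theorem 2.* Set
$$m=\max\{2,\lfloor\sqrt f\rfloor\},\quad b=\lfloor n/m\rfloor,\quad p=\lceil\kappa/2\rceil,\quad N=\Big\lfloor\frac{m-2}{3p}\Big\rfloor.$$
Give the oracle a disjoint union of $b$ independent uniformly random $m$-vertex graphs, padded with isolated vertices. Let $M$ consist of its $s_0$-bit encoding and all its random coins. Since the blocks are independent, some block $G$ has $I(G;M)\le s_0/b$.

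Choose a layout in this block. From $\mathrm{View}_p$ we can form the query $(u,z,F)$, where $F$ consists of all edges of the block outside $H_p\cup(A_p\times z)\cup\{uz\}$. The query is valid, satisfies $|F|\le\binom m2\le f$, and is independent of the coins.

If $e=1$, the distance from $u$ to $z$ after deleting $F$ is $1$. Otherwise it is at least $2p+1>\kappa$. The answer therefore determines $e$ with probability at least $2/3$. By Lemma 10,
$$\frac16\le\frac{3p\sqrt{s_0/b}}{N+1}.$$
Since $N+1\ge(m-1)/(3p)$, we conclude that $s_0=\Omega(bm^2/p^4)=\Omega(n\sqrt f/\kappa^4)$. ∎
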